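\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\begin{document}
\def\d{{\rm d}}
\def\E{{\rm E}}
\def\Z{{\cal Z}}
\def\head#1{\vskip 20pt\centerline{\bf #1}\vskip 5pt}

\centerline{\LARGE Wavelet structure functions of all orders}
\vskip 4pt
\centerline{\LARGE in a probabilistic cascade}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}
The wavelet statistics of a synthetic turbulent signal, whose eddies are placed at random in space and scale by a cascade, is determined beyond the fourth order. For every real order $q>2$, the generalized kurtosis is shown to be comparable to a product of two explicit factors, uniformly from the wavelet to the Fourier limit. Apart from one marginal case, logarithmic corrections survive asymptotically at two orders at most. In the logarithmic range of a weakly intermittent cascade, the limit distribution of the wavelet components is obtained. It obeys a closed nonlinear equation, which contains the scaling exponents but not the geometry of the cascade or the shape of the wavelets. In the marginal case, where the amplitudes carry no intermittency, the kurtosis grows like the power $q/2-1$ of a logarithm, with an explicit coefficient.

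\head{I. Introduction}
Turbulent intermittency is usually measured by fitting power laws to structure functions \cite{frisch}. The fit is meaningful only if the prefactors do not themselves depend on scale. A logarithm is especially harmful, since over a few decades it is hard to tell from a small anomalous exponent. In the standard random multiplicative model no such logarithm is present \cite{fmmy}.

Synthetic signals allow the same question to be asked of a complete random field. Most of them are cascades of wavelets on a dyadic lattice \cite{benzi,abm,bs}. A stationary version without a lattice was constructed by Muzy \cite{muzy}, who found power laws for its wavelet structure functions. In these models the amplitudes fluctuate, while the way in which the wavelets cover space and scale is fixed.

Olla and Paradisi \cite{op} let each eddy choose also the positions and sizes of its daughters. Their main result, Eqn. (18) of \cite{op}, is an approximate expression for the fourth order wavelet structure function. It shows that, when intermittency is weak, pairs of eddies with a remote common ancestor produce a logarithm over a wide range of scales. It also shows that the kurtosis measured with a long wavelet depends on the length of the wavelet rather than on its wavevector. The calculation, extended to two-point correlations in \cite{op2}, proceeds by counting pairs of eddies and stops at the fourth order.

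The second effect has since been observed. Fourier modes of turbulent signals are nearly Gaussian \cite{brun}, but Chevillard et al. \cite{chev} found that their flatness in a window of length $\lambda$ scales like $\lambda^{\zeta_4-2\zeta_2}$. They derived this law, again at fourth order, for a lattice cascade of Haar wavelets. The first effect has relatives in fractal geometry. Generalized dimensions are known for measures built with random translations \cite{falconer}, although dimensions do not detect logarithms. The projections of certain random Cantor sets have a length decaying like an inverse logarithm, because the cells above a point resemble a critical branching process \cite{ps,css}.

Here the result of \cite{op} is extended, with proofs, in two directions. The first is the dependence of the structure functions of every real order $q>2$ on both the wavevector and the length of the analyzing wavelet [Eqns. (22-23)]. This includes a transition at high order, beyond which the dependence on length alone found in \cite{op,chev} is lost. The second is the whole probability distribution in the logarithmic range [Eqns. (32-34)], of which the logarithmic term of \cite{op} is one moment. The overlaps between wavelets are treated exactly, and the separations between eddies are not assumed Gaussian.

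The signal is defined in section II, and a renewal equation for its moments is derived in section III. Section IV deals with the dependence on the analyzing wavelet, and section V with the logarithmic range. Section VI contains the conclusions. The estimates on individual eddies are collected in the appendix.

\head{II. Synthesis of the signal}
As in \cite{op}, the signal is a sum of Gaussian wavepackets, or eddies, labelled by their place ${\bf h}$ in a genealogical tree:
$$
\Psi(x)=\sum_{\bf h}A_{\bf h}w_S(k_{\bf h},y_{\bf h},x)+{\rm c.c.},\qquad
w_S(k,y,x)=e^{ik(x-y)-k^2(x-y)^2/a_S^2}.
\eqno(1)
$$
The phases of the $A_{\bf h}$ are uniform and independent of each other and of everything else. The roots of the trees have $|A|=1$ and $k=1/L$, and their positions form a Poisson process of density $n_0/L$. Each eddy has $N\ge2$ daughters, with
$$
|A'|=W|A|,\qquad k'=Rk,\qquad y'=y+D/k.
\eqno(2)
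$$
An independent copy of $(W,R,D)$ is drawn for each daughter. The multiplier $W>0$ has finite moments of all positive orders. The step $\tau=\ln R$ has a density, supported in an interval $[\tau_-,\tau_+]$ with $0<\tau_-<\tau_+<\infty$. The displacement $D$ is independent of $(W,R)$, has a bounded density $p_x$, and satisfies $\langle|D|\rangle<\infty$. The Poisson roots of a single size and the bounds on $\tau$ are the way in which we make the model of \cite{op} definite.

The scaling exponents are defined, for $q>0$, by
$$
N\langle W^qR^{\zeta_q-1}\rangle=1.
\eqno(3)
$$
They include the effect of the fluctuations of $R$, and thus correspond to the $\zeta'_q$ of \cite{op}. We assume $0<\zeta_2<2$ and consider only orders with $\zeta_q>1-q$, a condition which controls the contribution of very small eddies. We put
$$
V=W^2R^{\zeta_2},\qquad\delta_q={q\over2}\zeta_2-\zeta_q,\qquad
\gamma_q={q\over2}-1,\qquad\beta_q=\delta_q-\gamma_q.
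\eqno(4)
$$
By H\"older's inequality and the implicit function theorem, $\delta_q$ and $\beta_q$ are convex and analytic, and both vanish at $q=2$. If $\beta_q$ vanished identically, we would have $N\langle(V/R)^{q/2}\rangle=1$ for all $q$, which fails as $q\to0$. The function $\delta_q$ vanishes identically only when $V=1$ and $N\langle R^{-1}\rangle=1$. We call this cascade {\it marginal}. In all other cases, convexity and analyticity give
$$
\delta_p<\max(\delta_q,0),\qquad\beta_p<\max(\beta_q,0)\qquad{\rm for}\quad2<p<q.
\eqno(5)
$$

\head{III. Analysis of the signal}
Let $w_A$ be the wavepacket of Eqn. (1) with $a_S$ replaced by $a\ge1$, and let $\lambda=a/k$ be its length. For a fixed integer $s\ge1$, the wavelet components and their generalized kurtosis are
$$
\Psi_{ky}=\lambda^{-1}k^{-s}\int\d x\,w_A^*(k,y,x)\partial_x^s\Psi(x),\qquad
K_q={\langle|\Psi_{ky}|^q\rangle\over\langle|\Psi_{ky}|^2\rangle^{q/2}},
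\eqno(6)
$$
where the integral is taken eddy by eddy. The signs $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds up to positive constants, which may depend on the order and on the model, but not on $k$ or $\lambda$. The letter $c$ stands for such a constant, and $\sim$ means that a ratio tends to one. In the derivations we take $L=1$ and write
$$
t=-\ln\lambda,\qquad t_0=-\ln a,\qquad\sigma(t)=\min(1,e^t),
$$
so that $k=e^{t-t_0}$. Functions of $t$ are considered at fixed $a$.

Let $X_t(y)$ be the contribution to $a^{1/2}k^{\zeta_2/2}\Psi_{ky}$ of one tree, rooted at the origin. Separating the root from the subtrees of its daughters and rescaling, we have
$$
X_t(y)=Z_0+Z_1+\dots+Z_N,\qquad Z_j=V_j^{1/2}X^{(j)}_{t-\tau_j}(R_j(y-D_j))\quad(j\ge1),
\eqno(7)
$$
where the $X^{(j)}$ are independent copies of $X$. The $N+1$ terms are independent and symmetric. We shall work with
$$
m_q(t)=\int\d y\,\langle|X_t(y)|^q\rangle,\qquad b_q(t)=\sup_y\langle|X_t(y)|^q\rangle,\qquad
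i_q(t)=\int\d y\,\langle|Z_0|^q\rangle.
\eqno(8)
$$
It is shown in the appendix that, for $q\ge2$, these quantities are finite and
$$
|Z_0|\lesssim1,\qquad i_q(t)\lesssim a^{-\gamma_q}e^{-c|t-t_0|},\qquad
\int\d y\,|y|\langle|Z_0|^2\rangle\lesssim(1+\lambda)e^{-c|t-t_0|}.
\eqno(9)
$$
Furthermore, for $t\le t_0$,
$$
m_q(t)\lesssim a^{-\gamma_q}k^{\delta_q+\zeta_q+q-1},\qquad b_2(t)\lesssim e^t,\qquad
m_q(t)\ge i_q(t)\gtrsim a^{-\gamma_q}\ \ {\rm if}\ t\ge t_0-\tau_+.
\eqno(10)
$$

Because of Eqn. (3), a probability law for a cascade step is defined by the first of the formulas
$$
\E_qF=N\langle V^{q/2}R^{-1-\delta_q}F\rangle,\qquad
S_n=\sum_{j=1}^n\tau_j,\qquad\Xi_n=\sum_{j=1}^n\ln V_j,\qquad Y_n=\sum_{j=1}^nD_je^{-S_{j-1}}.
\eqno(11)
$$
In the sums, $j$ now labels successive independent steps with this law. The displacement keeps its law and its independence from $(V,R)$. From Eqn. (7) we obtain the exact relation
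$$
m_q(t)=\E_q[e^{\delta_q\tau}m_q(t-\tau)]+i_q(t)+d_q(t),\qquad
d_q=\int\d y\,\Big\langle|X_t|^q-\sum_{j=0}^N|Z_j|^q\Big\rangle.
\eqno(12)
$$
The term $i_q$ is the one-eddy contribution. All many-eddy effects are in $d_q$, and $d_2=0$. Treating such a remainder as a source is the idea of implicit renewal theory \cite{goldie,joc}. Iterating Eqn. (12) up to the first step $\nu\ge0$ at which $t-S_\nu\le t_1$, for a chosen level $t_1$, gives
$$
m_q(t)=\E_q\Big[e^{\delta_qS_\nu}m_q(t-S_\nu)+\sum_{n<\nu}e^{\delta_qS_n}(i_q+d_q)(t-S_n)\Big].
\eqno(13)
$$
Consecutive points $t-S_n$ are between $\tau_-$ and $\tau_+$ apart. Thus, on every path, sums of positive functions that vary by a bounded factor over unit intervals are comparable to the corresponding integrals plus an end term. For exact limits we use the key renewal theorem for steps with a density (\cite{asmussen}, Sect. VI.1):
$$
\sum_{n\ge0}\E_qF(t-S_n)\to{1\over\E_q\tau}\int\d t'\,F(t')\qquad(t\to\infty),
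\eqno(14)
$$
uniformly over measurable $F$ with $|F(t')|\le e^{-c|t'|}$. (The usual statement is on a half line. The part $t'<-t_2$ contributes $O(e^{-ct_2})$ to both sides.)

To estimate $d_q$, note that for $q>2$ and complex numbers with $|z'|\le|z|$,
$$
{1\over2}\big(|z+z'|^q+|z-z'|^q\big)-|z|^q-|z'|^q\asymp|z'|^2|z|^{q-2}.
\eqno(15)
$$
The upper bound is Taylor's formula. For the lower one, the first term is by convexity at least $(|z|^2+|z'|^2)^{q/2}\ge|z|^q+{q\over2}|z'|^2|z|^{q-2}$. We add the $Z_j$ one at a time, starting with $Z_1+Z_2$. By symmetry, the moments of order at least one of any partial sum do not exceed those of $X_t$. Hence
$$
\int\d y\,\langle\min(|Z_1|,|Z_2|)^q\rangle\lesssim d_q\lesssim m_2\,b_p^{(q-2)/p},\qquad p=\max(2,q-2).
\eqno(16)
$$
The suprema are controlled in turn by
$$
b_p(t)\lesssim1+m_p(t),\qquad b_p(t;a)\lesssim e^t\,m_p(t+\ln\sqrt2;a/\sqrt2).
\eqno(17)
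$$
The first bound follows from $\langle|Z_1(y)|^p\rangle\le\sup p_x\int\d y'\langle|Z_1(y')|^p\rangle$. For the second, observe that the kernel $\lambda^{-1}\exp(ikx-x^2/\lambda^2)$ is $\pi^{-1/2}$ times the self-convolution of the kernel with the same $k$ and length $\lambda/\sqrt2$, and apply Jensen's inequality.

It remains to describe the second order. Introduce the operator
$$
(Pf)(t,x,y)=\E_2[Rf(t-\tau,x+\ln V,R(y-D))],
\eqno(18)
$$
whose argument $x$ will be needed only in section V. A change of variable gives
$$
\int\d y\,\varphi(y)P^nf(t,x,y)=\E_2\int\d z\,\varphi(Y_n+e^{-S_n}z)f(t-S_n,x+\Xi_n,z).
\eqno(19)
$$
Since the phases are random, $\langle|X_t|^2\rangle=\sum_nP^n\langle|Z_0|^2\rangle$. Take $\varphi=1$ and $\varphi=|y|$ in Eqn. (19), and use Eqns. (9-10). The mean of $|Y_n|$ given the steps $\tau_j$ is bounded, so we find the first two of the bounds
$$
m_2(t)\lesssim1,\qquad\int\d y\,|y|\langle|X_t(y)|^2\rangle\lesssim{1\over\sigma(t)},\qquad b_2(t)\lesssim\sigma(t),
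\eqno(20)
$$
and also $m_2(t)\gtrsim1$ for $t\ge t_0-\tau_+$. The third bound comes from Eqn. (10) for $t\le t_0$, from the first of Eqns. (17) for $t\ge-1$, and from the second for $t_0<t<-1$, where $a/\sqrt2>1$.

\head{IV. Structure functions from the wavelet to the Fourier limit}
Put $I_2=J_2=1$ and, for $q>2$,
$$
I_q(x)=1+\int_0^x\d r\,e^{\delta_qr},\qquad J_q(x)=1+\int_0^x\d r\,e^{\beta_qr}.
\eqno(21)
$$
The first main result is the following. {\it For a cascade that is not marginal, and every real $q>2$ with $\zeta_q>1-q$,}
$$
K_q\asymp I_q(\ln L/\lambda)\,J_q(\ln k\lambda)\qquad\hbox{\it uniformly for}\quad k^{-1}\le\lambda\le L.
\eqno(22)
$$
{\it If moreover $\delta_q>0$, then, as $kL\to\infty$ at fixed $a$,}
$$
K_q\sim{n_0\mu_q\over(n_0\mu_2)^{q/2}}\Big({L\over\lambda}\Big)^{\delta_q},\qquad
\mu_q={1\over\E_q\tau}\int_{-\infty}^\infty\d t\,e^{-\delta_qt}(i_q+d_q)(t)\in(0,\infty).
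\eqno(23)
$$

We start from the upper bound for one tree. We show that $m_q\lesssim\bar m_q$ for $t\ge t_0$ and all $a\ge1$, where
$$
\bar m_q(t)=e^{\gamma_qt}J_q(t-t_0)\quad(t_0\le t\le0),\qquad
\bar m_q(t)=I_q(t)J_q(-t_0)\quad(t\ge0).
\eqno(24)
$$
By Eqn. (17), used as at the end of section III, this bound implies $b_q\lesssim\sigma\bar m_q$. It holds for $q=2$, and we pass by induction from $p=\max(2,q-2)$ to $q$. According to Eqn. (5), $I_p$ is bounded if $\delta_q\le0$, and grows at an exponential rate smaller than $\delta_q$ otherwise. In both cases
$$
I_p(x)+e^{\delta_qx}+\int_0^x\d r\,e^{\delta_q(x-r)}I_p(r)\lesssim I_q(x),
\eqno(25)
$$
and the same is true with $J,\beta$ in place of $I,\delta$. Equation (16) gives $d_q\lesssim\sigma^{\gamma_q}$ for $q\le4$, and $d_q\lesssim\sigma\bar m_{q-2}$ for $q>4$. Together with Eqn. (9), this means that
$$
i_q+d_q\lesssim e^{\gamma_qt}J_p(t-t_0)\quad(t_0\le t\le0),\qquad
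i_q+d_q\lesssim I_p(t)J_p(-t_0)\quad(t\ge0).
\eqno(26)
$$
For $t\le0$ we use Eqn. (13) with $t_1=t_0$. Setting $x=t-t_0$, Eqns. (10) and (26) give
$$
m_q(t)\lesssim e^{\gamma_qt}\Big[e^{\beta_qx}+J_p(x)+\int_0^x\d r\,e^{\beta_q(x-r)}J_p(r)\Big]\lesssim\bar m_q(t).
$$
For $t>0$ we take $t_1=0$. The boundary term is then $\lesssim e^{\delta_qt}J_q(-t_0)$, and Eqns. (25-26), with $J_p\lesssim J_q$, complete the induction.

For the lower bound we must show that different subtrees really overlap. Suppose either that $t_0<t\le0$ and $\beta_q\le0$, or that $t>0$ and $\delta_q\le0$. Fix $q'\in(2,q)$. By Eqn. (5) and the upper bound, $b_{q'}\lesssim\sigma^{q'/2}$. The function $\langle|Z_1(y)|^2\rangle$ has integral $N^{-1}\E_2m_2(t-\tau)\gtrsim1$. By Eqn. (20), it is $\lesssim\sigma$, and half of its integral comes from an interval of length $\lesssim1/\sigma$. It is therefore $\gtrsim\sigma$ on a set of measure $\gtrsim1/\sigma$. On this set, H\"older's inequality and the bound on $b_{q'}$ show that $|Z_1|^2\ge\langle|Z_1|^2\rangle/2$ with probability $\gtrsim1$. As $Z_2$ is an independent copy of $Z_1$, Eqn. (16) gives $d_q\gtrsim\sigma^{\gamma_q}$.

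Now take $t\ge0$ and $t_1=t_0$ in Eqn. (13), where all terms are nonnegative. The boundary term is $\gtrsim e^{\delta_qt}a^{\beta_q}$, which is comparable to $\bar m_q$ when $\beta_q>0$. When $\beta_q\le0$, the boundary term and the steps falling in $(t_0,0]$ together give $\gtrsim e^{\delta_qt}J_q(-t_0)$, which is enough if $\delta_q>0$. If $\delta_q\le0$, then $J_q$ is bounded, and adding the steps in $(0,t]$ gives $\gtrsim I_q(t)$. Thus $m_q\asymp\bar m_q$ for $t\ge0$.

We finally add up the trees. Let $H=a^{1/2}k^{\zeta_2/2}\Psi_{ky}$, so that $\langle|H|^2\rangle=n_0m_2\asymp1$. For a Poisson sum,
$$
{\partial\over\partial n_0}\langle|H|^q\rangle=\int\d y\,\langle|H+X_t(y)|^q-|H|^q\rangle,
$$
with $X_t$ independent of $H$. (One applies this to the roots in a bounded interval. The resulting bounds pass to the whole line by martingale convergence.) By Eqn. (15), the right hand side is $m_q$ plus a nonnegative remainder. The remainder is $\lesssim m_2\langle|H|^{q-2}\rangle\lesssim1$ for $q\le4$, and $\lesssim m_2\langle|H|^{q-2}\rangle+m_{q-2}\langle|H|^2\rangle$ for $q>4$. Induction gives
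$$
0\le\langle|H|^q\rangle-n_0m_q\lesssim\bar m_p\lesssim\bar m_q\qquad(t\ge0),
\eqno(27)
$$
which proves Eqn. (22).

For $\delta_q>0$ and $a$ fixed, $e^{-\delta_qt}m_q$ decays exponentially as $t\to-\infty$, by Eqn. (10). Equation (12) therefore expresses it as the sum in Eqn. (14), with $F=e^{-\delta_qt}(i_q+d_q)\le e^{-\delta_qt}m_q$. This $F$ decays exponentially also as $t\to+\infty$, by Eqn. (26). Hence $e^{-\delta_qt}m_q\to\mu_q$, and likewise $m_2\to\mu_2$. Since $\bar m_p=o(e^{\delta_qt})$, Eqn. (23) follows.

For anomalous orders, $\delta_q>0$, Eqn. (22) reads
$$
K_q\asymp\begin{cases}
(L/\lambda)^{\delta_q},&\delta_q<q/2-1,\\
(L/\lambda)^{\delta_q}(1+\ln k\lambda),&\delta_q=q/2-1,\\
(kL)^{\delta_q}(k\lambda)^{1-q/2},&\delta_q>q/2-1.
\end{cases}
\eqno(28)
$$
At $q=4$ the first line is the scaling found in \cite{op,chev}. In the third line the one-eddy term is as large as the whole moment, and even Fourier modes, with $\lambda=L$, become more intermittent as $k$ grows. The threshold can be written $N\langle(V/R)^{q/2}\rangle=1$. This is the Kahane-Peyri\`ere threshold \cite{kp} for the moments of the energy cascade; the growth of cascade moments at that threshold is studied in \cite{hqw}. For lognormal exponents $\zeta_q=q/3-\mu q(q-3)/18$ it lies at $q=9/\mu$, so it is of practical concern only for strongly intermittent fields.

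A logarithm of $L/\lambda$ survives precisely when $\delta_q=0$, and for $\delta_q<0$ the kurtosis is bounded. By Eqn. (5), each of the two logarithms occurs for one order $q>2$ at most.

\head{V. The distribution of wavelet components in the logarithmic range}
The logarithm of \cite{op} belongs to a different regime, in which $T=\ln L/\lambda$ is large but $\delta_qT$ is not. To isolate it, we let $T\to\infty$ with $N$, $n_0$, $a_S$, $s$, $\zeta_2$ and the law of $(R,D)$ fixed. The parameter $a\ge1$ may depend on $T$ in any way. The law of $V$ may also depend on $T$, subject to
$$
N\langle R^{-1}\rangle=1,\qquad\langle V|R\rangle=1,\qquad
T\delta_{2p}\to\psi(p)\ \ \hbox{(finite) for every}\ p>0.
\eqno(29)
$$
The first condition makes the mean total length of the eddies the same in each generation. The others hold when $\langle V^p|R\rangle=R^{\psi(p)/T}$ with $\psi(1)=0$, as for lognormal or log-Poisson multipliers. The marginal cascade satisfies them with $\psi=0$. The constants in section III are uniform for large $T$ (see the appendix).

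Under $\E_2$ the law of $(R,D)$ does not depend on $T$. Let $\bar\tau=\E_2\tau$. For $z>-1$, Eqn. (3) reads $\E_2[V^z\exp(-\delta_{2+2z}\tau)]=1$, so that $\E_2V^z=1+O(1/T)$. Taking $z=\pm1/2$ shows that $\E_2\ln V$ and $\E_2\ln^2V$ are $O(1/T)$. Thus $V\to1$ in probability, $\E_2[V^z\tau]\to\bar\tau$, and
$$
\E_2V^z=1+\bar\tau\psi(1+z)/T+o(1/T).
\eqno(30)
$$
For $n=\lfloor rT/\bar\tau\rfloor$, the sum $\Xi_n$ therefore converges in law, with its positive exponential moments, to $\Xi(r)$. Here $\Xi$ is the process with stationary independent increments defined by $\E e^{z\Xi(r)}=e^{r\psi(1+z)}$.

Let $\rho$ be the density of $Y_\infty$ under $\E_2$; it is bounded by $\sup p_x$. The geometry of the cascade will enter only through
$$
\kappa={N-1\over2N\bar\tau}\int\d y\,\rho^2(y),\qquad\Omega={\kappa\over n_0}\ln{L\over\lambda}.
\eqno(31)
$$
We regard complex numbers as vectors in the plane, set $\hat\Psi=\Psi_{ky}/\langle|\Psi_{ky}|^2\rangle^{1/2}$, and call $G$ a centered Gaussian vector with the covariance of $\hat\Psi$. For an isotropic covariance, $\langle|G|^q\rangle=\Gamma(1+q/2)$.

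The second main result is the following. {\it Under conditions (29), the equation}
$$
U(r,\theta)=\theta-\int_0^r\d r'\,\E\big[e^{-\Xi(r')}U^2(r-r',\theta e^{\Xi(r')})\big],\qquad0\le r\le1,
\eqno(32)
$$
{\it has a unique solution with $0\le U\le\theta$, and $\partial_\theta U(1,\theta)=\langle e^{-\theta\Z}\rangle$ for a random variable $\Z\ge0$. For every vector $\omega$,}
$$
\Omega\,\big\langle1-\exp(i\Omega^{-1/2}\omega\cdot\hat\Psi)\big\rangle-U\big(1,{\textstyle{1\over2}}\langle(\omega\cdot G)^2\rangle\big)\to0,
\eqno(33)
$$
{\it and for every real $q>2$,}
$$
K_q\sim\langle|G|^q\rangle\,\langle\Z^{q/2-1}\rangle\,\Omega^{q/2-1}.
\eqno(34)
$$
Equation (32) is the integral form of
$$
\partial_rU=\psi(\theta\partial_\theta)U-U^2,\qquad U(0,\theta)=\theta,
$$
whose linear term is ${1\over2}\psi(2)\theta^2\partial_\theta^2U$ in the lognormal case. Equations of this type govern the superprocess limits of critical branching systems \cite{watanabe}. The eddies seen by a wavelet are not such a system in the usual form, because their offspring depends on their position, and this dependence has to be averaged out. The derivation has five steps.

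\medskip\noindent{\it The recursion.}
Let $\omega$ be bounded, possibly depending on $T$. Put $\epsilon=e^x/T$ and
$$
f(t,x,y)=\epsilon^{-1}\langle1-\cos(\epsilon^{1/2}\omega\cdot X_t(y))\rangle,\qquad
M={\textstyle{1\over2}}\langle(\omega\cdot X_t)^2\rangle,\qquad h={\textstyle{1\over2}}\langle(\omega\cdot Z_0)^2\rangle.
\eqno(35)
$$
Then $0\le f\le M$, $|\partial_xf|\le2M$ and $M=h+PM$. By independence and symmetry in Eqn. (7),
$$
1-\epsilon f=(1-u)(1-\epsilon Pf/N)^N,
$$
where $u$ is the term of the root. Both $u$ and $\epsilon Pf/N$ lie in $[0,2]$. Moreover $0\le\epsilon h-u\lesssim\epsilon^2h^2$, since $\langle(\omega\cdot Z_0)^4\rangle\lesssim h^2$. Expanding the product,
$$
f=h+Pf-\epsilon Q,\qquad Q={N-1\over2N}(Pf)^2+O(hM+\epsilon M^3),\qquad|Q|\lesssim M^2.
\eqno(36)
$$
Let $v$, $\Theta$ and $\chi$ be the integrals over $y$ of $f$, $M$ and $e^xQ$. By Eqn. (20), $|\chi|\lesssim e^x\sigma(t)$. We integrate Eqn. (36) and iterate. Since $v\le\Theta\to0$ as $t\to-\infty$,
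$$
v(t,x)=\Theta(t)-{1\over T}\sum_{n\ge0}\E_2\,\chi(t-S_n,x+\Xi_n).
\eqno(37)
$$
It is enough to prove the result along a subsequence of any given sequence $T\to\infty$. We may thus assume that $\Theta(T)$ has a limit $\Theta_\infty$. By Eqn. (9) and the uniformity in Eqn. (14), $\Theta(rT)\to\Theta_\infty$ for every $r>0$.

\medskip\noindent{\it Compactness.}
The function $v$ is bounded and uniformly Lipschitz in $x$. Fix $r>0$ and $0<\eta<1$, and take $rT<t\le(r+\eta)T$. Iterate the integrated Eqn. (36) only up to the first step $\nu$ with $t-S_\nu\le rT$, so that $\nu\le1+\eta T/\tau_-$. The terms in $h$ add up to $O(e^{-crT})$, and those in $\chi$ to $O(e^x\eta)$. Doob's inequality and the bounds on $\ln V$ give $\E_2|\Xi_\nu|\lesssim\eta^{1/2}$. Hence
$$
v(t,x)=\E_2v(t-S_\nu,x)+O(\eta^{1/2}+e^x\eta)+o(1).
$$
As a function of $t>rT$, the first term on the right solves a renewal equation whose source is bounded and supported in $(rT,rT+\tau_+]$. By Eqn. (14), it is within $o(1)$ of a quantity independent of $t$ when $t-rT\to\infty$. The functions $v(rT,x)$ are thus asymptotically equicontinuous in $(r,x)$, on compact sets with $r>0$. Along a subsequence they converge locally uniformly to a continuous $v_\infty(r,x)$, with $0\le v_\infty\le\Theta_\infty$.

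\medskip\noindent{\it The profile in space.}
Let $t/T\to r>0$, and let $x$ converge. For fixed $n$, Eqn. (36) shows that $f-P^nf\to0$ in $L^1(\d y)$. For a bounded Lipschitz function $\varphi$, Eqns. (19-20) give
$$
\int\d y\,\varphi P^nf=\E_2[\varphi(Y_n)v(t-S_n,x+\Xi_n)]+O(e^{-n\tau_-}).
$$
We let first $T$ and then $n$ tend to infinity. It follows that $\int\varphi f$ and $\int\varphi Pf$ both tend to $v_\infty(r,x)\int\varphi\rho$. In particular, the Fourier transform of $Pf$ converges pointwise. By Eqn. (18), its modulus is at most a constant times that of the transform of $p_x$, which is square integrable. Plancherel's theorem then gives $\int(Pf)^2\to v_\infty^2\int\rho^2$. The error terms in $Q$ have vanishing integrals, by Eqns. (9) and (20), and therefore
$$
\chi(t,x)\to\kappa\bar\tau e^xv_\infty^2(r,x).
$$

\medskip\noindent{\it The limit equation.}
Put $t=rT$ with $r\le1$ in Eqn. (37), and write the sum as an integral over $r'$, with $n=\lfloor r'T/\bar\tau\rfloor$. We have $S_n/T\to r'$ in probability, and $e^{\Xi_n}$ is uniformly integrable. The last formula thus gives the limit of the integrand for $r'<r$. For $r'>r$ the limit is zero, because of the factor $\sigma$ in the bound on $\chi$. The integrand is $\lesssim e^x(\E_2V)^n\min(1,e^{T-n\tau_-})$, which for large $T$ has an integrable majorant in $r'$. We obtain
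$$
v_\infty(r,x)=\Theta_\infty-\kappa\int_0^r\d r'\,\E\big[e^{x+\Xi(r')}v_\infty^2(r-r',x+\Xi(r'))\big].
\eqno(38)
$$
This is Eqn. (32) for $U=\kappa e^xv_\infty$ and $\theta=\kappa\Theta_\infty e^x$. Since $m_2\gtrsim1$, we can choose $\omega$ with $\Theta_\infty>0$, so a solution exists.

To see that it is unique, let $v_1,v_2$ be bounded nonnegative solutions of Eqn. (38). Let $\Delta(r')$ be $v_1-v_2$, and let $B(r')\ge0$ be $\kappa e^{x+\Xi(r')}(v_1+v_2)$, with the solutions evaluated at $(r-r',x+\Xi(r'))$. By the Markov property, $\Delta(r')$ is the mean of $-\int_{r'}^rB\Delta$ given the path up to $r'$. Put $C(r')=\exp(-\int_0^{r'}B)$. Fubini's theorem gives
$$
\E\int_0^rBC\Delta=-\E\int_0^rB\Delta\,(1-C),
$$
and hence $\Delta(0)=-\E\int_0^rB\Delta=0$.

The roots being Poisson, $\langle\exp(iT^{-1/2}\omega\cdot H)\rangle=\exp(-n_0v(T,0)/T)$. Therefore $\Omega\langle1-\exp(iT^{-1/2}\omega\cdot H)\rangle\to U(1,\kappa\Theta_\infty)$. Replacing $\omega$ by $(\kappa m_2(T))^{-1/2}\omega$ gives Eqn. (33).

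\medskip\noindent{\it The moments.}
The four steps above used only second moments and the bound $\langle(\omega\cdot Z_0)^4\rangle\lesssim h^2$. They apply, with the same limit, if the phase factors of the eddies are replaced by standard complex Gaussian variables. In that case $e^xv$ is a mixture of functions $1-\exp(-ze^x)$ with $z\ge0$, that is, a Bernstein function of $e^x$. Pointwise limits of Bernstein functions are Bernstein functions \cite{ssv}, so $\partial_\theta U(1,\theta)$ is the Laplace transform of a positive measure. This measure has mass one, since $U=\theta+O(\theta^2)$ by Eqn. (32). It is the law of $\Z$.

Returning to the original signal, we claim that for each integer $n\ge1$, uniformly for large $T$,
$$
m_{2n}(t)\lesssim\big[\sigma(t)(1+\max(t,0))\big]^{n-1},\qquad t_0\le t\le T.
$$
Indeed, the claim for $n-1$ and Eqns. (9), (16) and (17) give $i_{2n}+d_{2n}\lesssim\sigma^{n-1}(1+\max(t,0))^{n-2}$. For $t\le0$ the sum in Eqn. (13) is then bounded by a geometric series, as $\beta_{2n}\le-1/2$ for large $T$. For $t>0$ we take $t_1=0$; there are $\lesssim1+t$ terms, and the factors $e^{\delta_{2n}S_j}$ are bounded. This proves the claim, and the argument leading to Eqn. (27) gives $K_{2n}\lesssim\Omega^{n-1}$.

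Consider now the law of $\Omega^{-1/2}\hat\Psi$, weighted by $|\hat\Psi|^2$. It is a probability measure, whose absolute moment of order $q-2$ is $K_q\Omega^{1-q/2}$. All of these moments are bounded. Its characteristic function is the Laplacian in $\omega$ of the first term in Eqn. (33). That term is at most $|\omega|^2/2$, so Eqn. (33) holds also in the sense of distributions. Pass to a subsequence along which the weighted laws and the covariance of $G$ converge. The limit has characteristic function
$$
\nabla_\omega^2\Big\langle{1-\cos(\Z^{1/2}\omega\cdot G)\over\Z}\Big\rangle=\langle|G|^2\cos(\Z^{1/2}\omega\cdot G)\rangle,
$$
with $\Z$ and $G$ independent, and with the ratio extended by continuity to $\Z=0$. It is therefore the law of $\Z^{1/2}G$ weighted by $|G|^2$. The moments converge by uniform integrability. This gives Eqn. (34), the limit being positive by Eqn. (40) below.

\medskip
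The even orders can be computed in closed form. Repeated substitution in Eqn. (32) gives the asymptotic expansion $U=-\sum_n\Phi_n(r)(-\theta)^n/n!$. Thus $\langle\Z^{n-1}\rangle=\Phi_n(1)$, where $\Phi_1=1$ and
$$
{\d\Phi_n\over\d r}=\psi(n)\Phi_n+\sum_{j=1}^{n-1}\binom nj\Phi_j\Phi_{n-j},\qquad\Phi_n(0)=0\quad(n\ge2).
\eqno(39)
$$
Writing $\psi_n=\psi(n)$, and taking limits where a denominator vanishes,
$$
\langle\Z\rangle=2\,{e^{\psi_2}-1\over\psi_2},\qquad
\langle\Z^2\rangle={12\over\psi_2}\Big[{e^{\psi_3}-e^{\psi_2}\over\psi_3-\psi_2}-{e^{\psi_3}-1\over\psi_3}\Big].
\eqno(40)
$$
The first formula gives $K_4\sim(2\kappa/n_0)\langle|G|^4\rangle(L/\lambda)^{\delta_4}\int_0^T\d x\,e^{-\delta_4x}$. This has the form of the two-eddy term in Eqn. (18) of \cite{op}, now with an exact coefficient.

For the marginal cascade, which was left out of section IV, $U=\theta/(1+r\theta)$ and $\Z$ has density $ze^{-z}$. This is Yaglom's exponential law for critical branching \cite{an}, weighted by size. Hence, for every real $q>2$ and uniformly in $k\ge1/\lambda$,
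$$
K_q\sim\langle|G|^q\rangle\,\Gamma(1+q/2)\Big({\kappa\over n_0}\ln{L\over\lambda}\Big)^{q/2-1}.
\eqno(41)
$$

\head{VI. Conclusions}
The logarithm found in \cite{op} at fourth order is one moment of a universal distribution. In the logarithmic range, the energy at a given scale is concentrated on a fraction of order $1/\Omega$ of space, where many eddies of the same tree overlap. The distribution of the wavelet components there is fixed, apart from their covariance, by the limits of $\delta_q\ln L/\lambda$. The number of daughters and the laws of their sizes and displacements affect only the number $\kappa$.

This clustering can imitate anomalous scaling. In the marginal cascade every eddy has exactly the amplitude $(kL)^{-\zeta_2/2}$, and yet, by Eqn. (41), each kurtosis diverges. The effect can be recognized without knowing $\kappa$ or $n_0$. If $K_4$ and $K_6$ are divided by their Gaussian values, the ratio of the second to the square of the first tends to $\langle\Z^2\rangle/\langle\Z\rangle^2$. This ratio is given by Eqn. (40), and equals $3/2$ in the marginal case.

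As for the choice of the analyzing wavelet, Eqn. (28) shows that, at an anomalous order, the value of $a$ in $[1,kL]$ that maximizes the kurtosis stays bounded as $kL\to\infty$. This is consistent with the resonance at $a=a_S$ proposed in \cite{op}, although our bounds do not locate the maximum. In the logarithmic range, Eqn. (34) gives the same leading behavior of $K_q/\langle|G|^q\rangle$ for all fixed $a$. Tuning the wavelet therefore cannot remove the non-local contribution.

Some limits of the analysis should be kept in mind. Equation (22) determines the kurtosis up to constants, while Eqns. (23), (33), (34) and (41) are exact asymptotically but come without a rate. Orders below two have not been treated. Finally, all the statements concern the synthetic signal, and whether real turbulence has a logarithmic range of this kind is a matter for experiment.

\head{Appendix: The contribution of individual eddies}
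The root contributes $Z_0=a^{1/2}k^{\zeta_2/2}(e^{i\phi}g_++e^{-i\phi}g_-)$, where $\phi$ is its phase and $g_\pm$ are the components of $w_S(1,0,x)$ and of its conjugate. In Fourier representation,
$$
g_\pm(y)={a_S\over2}\int\d l\,\Big({il\over k}\Big)^s\exp\Big(-{\lambda^2(l-k)^2\over4}-{a_S^2(l\mp1)^2\over4}+ily\Big).
\eqno(A1)
$$
With $\Lambda^2=\lambda^2+a_S^2$ and $l_\pm=(\lambda^2k\pm a_S^2)/\Lambda^2$, the integral is
$$
g_\pm(y)={\pi^{1/2}a_S\over\Lambda}\exp\Big(-{\lambda^2a_S^2(k\mp1)^2\over4\Lambda^2}\Big)\,
k^{-s}\partial_y^s\exp\Big(il_\pm y-{y^2\over\Lambda^2}\Big).
\eqno(A2)
$$
The derivative has modulus $\lesssim(|l_\pm|+\Lambda^{-1})^s\exp(-y^2/2\Lambda^2)$. For $k\le2$ we have $\Lambda\asymp a/k$ and $|l_\pm|+\Lambda^{-1}\lesssim k$. For $k\ge2$, put $\xi=a/\Lambda$. Then $|l_\pm|+\Lambda^{-1}\lesssim1+\xi^2$, and the factors in front of $k^{-s}$ are $\lesssim(\xi/a)\exp(-a_S^2\xi^2/16)$. In both cases
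$$
|g_\pm(y)|\lesssim a^{-1}\min(k,k^{-1})\exp(-y^2/2\Lambda^2).
\eqno(A3)
$$
Since $\Lambda\lesssim a\max(1,k^{-1})$, it follows that $i_q\lesssim a^{-\gamma_q}k^{q\zeta_2/2}\min(k^{q-1},k^{-q})$. Together with Eqn. (A3), $0<\zeta_2<2$ and $\Lambda\lesssim1+\lambda$, this gives Eqn. (9).

For $e^{-\tau_+}\le k\le1$, apply Plancherel's theorem to Eqn. (A1) and keep only $k\le l\le k+1/\lambda$. This gives $\|g_+\|_2^2\gtrsim1/a$. By Eqn. (A3), $\|g_+\|_{q/(q-1)}\lesssim a^{-1/q}$, so H\"older's inequality gives $\|g_+\|_q^q\gtrsim a^{1-q}$. The phase average of $|e^{i\phi}g_++e^{-i\phi}g_-|^q$ is at least $|g_+|^q$. This proves the last part of Eqn. (10).

Let now $k\le1$, and put $\alpha_{\bf h}=|A_{\bf h}|^2/k_{\bf h}^2$. Every eddy of the tree has $k/k_{\bf h}\le1$. Applying Eqn. (A3) to each of them after rescaling, and Khintchine's inequality to the phases, we get
$$
\langle|X_t(y)|^q\rangle\lesssim\big(a^{-1/2}k^{1+\zeta_2/2}\big)^q
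\Big\langle\Big(\sum_{\bf h}\alpha_{\bf h}e^{-c(y-y_{\bf h})^2/\lambda^2}\Big)^{q/2}\Big\rangle.
\eqno(A4)
$$
The last average is at most $\langle(\sum\alpha_{\bf h})^{q/2}\rangle$. By Minkowski's inequality, its integral over $y$ is $\lesssim\lambda\langle(\sum\alpha_{\bf h})^{q/2}\rangle$. The first two parts of Eqn. (10) follow, provided this moment is finite.

To check this, let $F_n$ be the sum of $\pm\alpha_{\bf h}^{1/2}$, with independent random signs, over the generations up to $n$. The condition $\zeta_q>1-q$ gives
$$
\varrho_q=N\langle(W/R)^q\rangle=\E_qR^{1-q-\zeta_q}\le e^{-(\zeta_q+q-1)\tau_-}<1,
$$
and by concavity of $\zeta_q$ it holds at all orders between $2$ and $q$. Splitting the tree at its root and arguing as for Eqn. (16),
$$
\langle|F_n|^q\rangle\le1+\varrho_q\langle|F_{n-1}|^q\rangle+{\rm const}\cdot\langle F_n^2\rangle\langle|F_n|^p\rangle^{(q-2)/p},
\qquad p=\max(2,q-2),
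\eqno(A5)
$$
where the last term is absent for $q=2$. By induction on the order, $\langle|F_n|^q\rangle$ is bounded in $n$. Jensen's inequality for the signs and monotone convergence then bound $\langle(\sum\alpha_{\bf h})^{q/2}\rangle$. For $k>1$, the moments are finite by finitely many applications of Eqn. (7).

The law of $W$ has entered these estimates only through $\zeta_2$ and the bounds on $\varrho_q$. They are therefore uniform for large $T$ in section V, where $\zeta_q\to q\zeta_2/2$.

\end{document}
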